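\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Robust Dynamic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when to clear a market if nothing is known about who will arrive. A rule is judged by the fraction of the optimal discounted surplus that it secures under every prior and after every history, the criterion that Schlag and Zapechelnyuk introduced for a single searcher with i.i.d.\ offers. We find the best fraction for matching markets with correlated arrivals. If complementarities involve at most $k$ agents and arrivals are driven by an unknown hidden Markov chain with at most $n$ states, then it equals $d^d/(d+1)^{d+1}$, where $d=n(k-1)$. It is attained by clearing the market at random times. In particular, bilateral markets with i.i.d.\ arrivals admit the guarantee of $1/4$, the same as a single searcher. Commitment raises the guarantee by a factor of less than $e$, and this constant is sharp.

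\bigskip
\noindent\emph{JEL Classification:} D47, D81, D83, C78
\end{abstract}

\maketitle

\section{Introduction}

Suppose that you run a clearinghouse. Buyers and sellers, or firms and workers, register one after another, and you decide whom to match and when. A deal closed today pays today, but it may use up someone who would be worth far more with a partner who has yet to arrive. How long you should wait depends on whom you expect to come. In a new or changing market, you may have no basis for such expectations.

\citet{SZ} propose a criterion for decisions of this kind. A rule should secure a fixed fraction of the Bayesian optimum, whatever the prior and whatever has happened so far. A rule that secures the largest such fraction is {\it dynamically robust}. For one searcher with unbounded i.i.d.\ offers, they show that this fraction is $1/4$. They intend the criterion for dynamic problems in general, and name matching as a direction for further work. Their solution, however, uses two special features of search: the searcher's position is a single number, and the optimal rule for a known distribution is a cutoff. In a market, the position is a whole pool of agents, there are many irreversible decisions, and the optimal rule is rarely known. Moreover, offers are no longer independent once market conditions can change.

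In this paper we solve the problem for such markets. Agents arrive over time and wait in a pool. In any round a planner can close deals among those waiting, and the surplus from deals is discounted. Two numbers describe what the planner knows. The first, $k$, bounds the number of agents that are complementary to each other. It equals $2$ in bilateral trade and one-to-one matching, and also when firms hire any number of substitutable workers. The second, $n$, bounds the number of states of a hidden Markov chain that drives the arrivals. It equals $1$ when arrivals are i.i.d. The chain is otherwise arbitrary. It may be periodic or absorbing, and it may mix as slowly as one likes.

Our first contribution is an exact solution. For every discount factor $\delta$, the dynamically robust performance ratio is
\[
\frac{d^d}{(d+1)^{d+1}},\qquad\text{where } d=n(k-1).
\]
A dynamically robust rule tosses a coin in each round. With probability $(1-\delta)/(d+1-\delta)$ it clears the market as if no one else would ever come, and otherwise it waits. The guarantee holds even against a planner who foresees all arrivals. For $d=1$ the ratio is $1/4$. So the guarantee for a single searcher extends, without any loss, to every bilateral market with i.i.d.\ arrivals. For $n>1$ the result is new even for a single searcher.

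Our second contribution is to show that there is little room for anything more elaborate. When $k=2$, for every rule there is one random clearing rule whose guarantee is at least as high for all $n$ simultaneously. Furthermore, a planner who can commit, and who is judged only at the outset, gains a factor of less than $e$. This factor is approached as $k$ grows.

Three features of the solution deserve attention.

First, complementarity and correlation enter through a single number. Loosely speaking, $d$ counts the unlikely events that an agent in the pool may have to sit through before a valuable deal is complete. She needs $k-1$ partners, and each may appear only after the market has passed through all $n$ states.

Second, the timing of trade ignores the data. The planner may use all past arrivals and the whole composition of the pool, but this does not raise her guarantee.

Finally, the planner never solves a dynamic problem. She only needs to clear a static market, and she can do so with a standard truthful mechanism (see Appendix \ref{s:private}).

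\subsection*{Alternative Approaches to Dynamic Matching}
The Bayesian approach takes the law of arrivals as known and studies the tradeoff between thickness and delay. Examples are \citet{ALO}, \citet{BLY}, and \citet{LMT}. The last of these shares our friction, discounting, and considers bilateral trade. For general match values, with known arrival rates and agents who abandon the market, constant-factor guarantees are obtained by \citet{Collina}, \citet{AS}, and \citet{ANNS}.

Competitive analysis dispenses with the prior. When agents have a common deadline, \citet{Ashlagi} obtain the ratio $1/4$ for adversarial arrivals, and show that periodic clearing obtains about $0.279$ for arrivals in random order. \citet{Pavone} show that periodic clearing with a random shift is optimal for adversarial hypergraph matching with deadlines. \citet{LZZ} minimize the sum of waiting and matching costs. So clearing in batches, even at random dates, is a familiar idea. These papers measure performance at the outset only, and they do not discount. With discounting, no positive ratio can be guaranteed against adversarial arrivals, as our result shows when $n\to\infty$. We know of no earlier guarantee for matching that holds under every prior and after every history.

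\subsection*{Other Related Literature}
The closest work is \citet{SZ}. We take from them the criterion, the use of a constant stopping probability, and the idea that rare and very large offers are the worst case. Their Theorem 2 is the case of our Theorem \ref{T:main} with one searcher and $n=1$.\footnote{Our references to their results follow the arXiv version. They obtain higher ratios when the outside option is a given fraction of a known upper bound. We do not pursue this refinement.} \citet{AC} study minimax regret in a finite search problem with arbitrary correlation. Bayesian search under Markov market conditions goes back to \citet{LM}. Prior-free guarantees for online allocation with Markov arrivals, such as those of \citet{BLM}, depend on the speed of mixing, whereas ours do not.

Our measure of complementarity is the hierarchy of \citet{Feige}. The guarantee is proved by deleting excursions of the hidden chain at random, one state at a time. The way in which the resulting factors multiply to a ratio of determinants is familiar from the theory of loop-erased walks \citep[Chapter 9]{LL}. The impossibility result reduces to a delay difference inequality, for which $d^d/(d+1)^{d+1}$ is the classical threshold \citep{EZ,LPS}. We include proofs of what we need from these sources.

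\section{Model}

\subsection{Setting}
Each agent has a type $\theta\in\R$.\footnote{Types serve only as labels, so they can encode characteristics of any dimension. All functions, transition kernels, and rules are assumed to be measurable.} A {\it deal} is a finite nonempty set $C$ of agents. It yields a surplus $v(C)\ge 0$ that depends only on the types of its members. For a finite set $A$ of agents, let
\[
W(A)=\max\big\{v(C_1)+\dots+v(C_m):\ C_1,\dots,C_m\subset A\text{ are disjoint deals}\big\},
\]
with $W(\varnothing)=0$. This is the surplus from clearing $A$ at once. It weakly increases when agents are added to $A$.

In round $0$ the pool is a finite set $A_0$. In each round $t=1,2,\dots$ a finite, possibly empty, group $B_t$ of new agents joins the pool. In each round $t\ge 0$, after the arrivals, the planner closes any collection of disjoint deals within the pool. The members of these deals leave, and the others stay. If $u_t$ is the surplus of the deals closed in round $t$, then her payoff is $\sum_t\delta^tu_t$, where $\delta\in(0,1)$.

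Arrivals are driven by a hidden state $s_t$ in a finite set $S$. Given the past, the state $s_t$ and the list of types in $B_t$ are drawn from a joint distribution that depends only on $s_{t-1}$. We write $P$ for the transition matrix of the state. An {\it environment} $F$ specifies the surplus function $v$, the initial pool, the set $S$, the initial state, and these joint distributions. We assume that $\sum_t\delta^t\,\E W(A_0\cup B_1\cup\dots\cup B_t)$ is finite.

An environment has {\it complementarity at most $k$} if the surplus of any pool can be attributed to groups of at most $k$ agents. Formally, for each finite set $A$ of agents there are weights $\omega(C)\ge 0$, defined for the nonempty sets $C\subset A$ with $|C|\le k$, such that
\begin{equation}\label{e:comp}
W(A')\ge\sum_{C\subset A'}\omega(C)\quad\text{for all }A'\subset A,\text{ with equality for }A'=A.
\end{equation}
The weights may depend on $A$. Condition \eqref{e:comp} holds whenever deals with more than $k$ members have zero surplus: take an optimal collection of deals in $A$, and give each of them a weight equal to its surplus.

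For integers $n\ge 1$ and $k\ge 2$, let $\mathcal F_{n,k}$ be the set of environments with at most $n$ states and complementarity at most $k$. Throughout, $d=n(k-1)$.

\subsection{Bayesian Decision Making}
The planner observes neither the environment nor the state. A {\it history} $h$ in round $t$ records the types and arrival rounds of all agents so far, the surplus of every deal among them, and the deals closed before round $t$. A {\it decision rule} $p$ assigns to each history a lottery over collections of disjoint deals in the current pool.

A {\it prior} $\mu$ is a distribution over $\mathcal F_{n,k}$ with finite support. It is {\it consistent} with $h$ if the types, arrival rounds, and surpluses in $h$ have positive probability under $\mu$. For such a pair, let $U_p(\mu,h)$ be the conditional expected payoff from following $p$ from $h$ onwards, discounted to the current round. A Bayesian planner obtains
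\[
V(\mu,h)=\sup\nolimits_p U_p(\mu,h).
\]

\subsection{Performance Criterion}
The {\it performance ratio} $R_p(n,k)$ of a rule $p$ is the largest $r\in[0,1]$ such that
\begin{equation}\label{e:ratio}
U_p(\mu,h)\ge r\,V(\mu,h)
\end{equation}
for every history $h$ and every prior $\mu$ over $\mathcal F_{n,k}$ that is consistent with $h$. Let
\[
R^*(n,k)=\sup\nolimits_pR_p(n,k).
\]
A rule is {\it dynamically robust} if its performance ratio equals $R^*(n,k)$.

\subsection{Applications}\label{s:app}
In {\it sequential search}, the initial pool consists of one agent, the searcher. On her own she obtains an outside option. Together with one newcomer she obtains the value of his offer. All other deals are worthless. This is search with free recall, and $k=2$.

In {\it bilateral markets}, pairs of agents generate arbitrary surpluses, so again $k=2$. This covers marriage markets, roommate problems, and double auctions.

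In {\it job markets} such as those of \citet{KC}, a deal consists of one firm and any number of workers. Suppose that each firm's surplus is an increasing submodular function of its set of workers. Then $k=2$, although deals can be arbitrarily large. To see this, take an optimal collection of deals and order the workers within each deal. Give the firm its surplus without workers, and give each firm--worker pair the worker's marginal product in that order. By submodularity, removing other workers can only raise these marginal products, so \eqref{e:comp} holds. The same applies to combinatorial auctions with submodular bidders.

Larger values of $k$ arise in shared rides, teams, and exchange cycles. Larger values of $n$ allow for booms and slumps, seasons, and markets that dry up for good.

\subsection{First Insights}

\subsubsection{A Bound on the Optimal Payoff}
We never need to find the Bayesian optimal rule. Fix an environment. For a pool $A$ and a state $s$, define
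\[
\Phi(A,s)=(1-\delta)\sum_{t=0}^\infty\delta^t\,\E_sW(A\cup B_1\cup\dots\cup B_t),
\]
where $\E_s$ refers to the arrivals that follow state $s$, and rounds are counted from the present.

\begin{proposition}\label{P:bound}
From pool $A$ and state $s$, no planner obtains more than $\Phi(A,s)$ in expectation, even if she foresees all arrivals. Consequently, if a rule $p$ depends only on the current pool, and obtains at least $r\Phi(A,s)$ from every $(A,s)$ in every environment in $\mathcal F_{n,k}$, then $R_p(n,k)\ge r$.
\end{proposition}

\begin{proof}
The deals closed up to round $t$ are disjoint, so
\[
u_0+\dots+u_t\le W(A\cup B_1\cup\dots\cup B_t).
\]
The first claim follows, because $\sum_t\delta^tu_t=(1-\delta)\sum_t\delta^t(u_0+\dots+u_t)$. Given the environment and the current state, future arrivals are independent of the history. Hence $V(\mu,h)$ is at most the posterior mean of $\Phi(A,s)$, taken over the environment and the state, while $U_p(\mu,h)$ is at least $r$ times this mean.
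\end{proof}

The argument works for any posterior. So our guarantees also apply after histories that have probability zero, as when types are continuously distributed.

\subsubsection{Random Clearing}
To {\it clear the market} is to close a collection of deals that attains $W(A)$ in the current pool $A$. Clearing at fixed intervals, like any deterministic rule, has performance ratio zero. The reason is the one in \citet[Proposition 3]{SZ}. If a searcher receives no offers, then such a rule either keeps her waiting forever, or stops for sure at a history after which an arbitrarily good offer may be imminent.

The {\it random clearing rule} with probability $q\in(0,1)$ clears the market with probability $q$ in each round, independently of everything else, and otherwise closes no deal. We use the notation
\begin{equation}\label{e:not}
\lambda=\frac q{1-q},\qquad \beta=\delta(1-q)=\frac{\delta}{1+\lambda},\qquad a=\frac{q}{1-\beta}=\frac{\lambda}{1-\delta+\lambda}.
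\end{equation}
Here $a$ is the expected discount factor at the next clearing. As $q$ ranges over $(0,1)$, so does $a$.

\section{Bilateral Environments}

We begin with i.i.d.\ arrivals and complementarity $2$, where the main idea is easiest to see.

\begin{theorem}\label{T:bil}
Let $n=1$ and $k=2$. The random clearing rule with $q=\frac{1-\delta}{2-\delta}$

(a) has a performance ratio of at least $1/4$;

(b) is dynamically robust.
\end{theorem}

This is a special case of Theorem \ref{T:main} below. Part (b) is to be expected from \citet{SZ}, since search is one of the feasible markets. Let us explain why no other market is harder.

Let $J$ be the set of agents who arrive in the next $N$ rounds, where $N$ equals $t$ with probability $(1-\delta)\delta^t$. The bound in Proposition \ref{P:bound} is $\E W(A\cup J)$. The first clearing occurs in round $t$ with discounted probability $q\beta^t=\frac12(1-\beta)\beta^t$. So it yields $\frac12\E W(A\cup J')$, where $J'$ is defined like $J$, with $\beta$ in place of $\delta$. Each later clearing has at least the agents who arrived since the previous one. These clearings add up to at least $\frac12\E W(J')$.

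The number of rounds in $J'$ is geometric, with half the mean of $N$. We can therefore obtain $J'$ from $J$ by deleting each round with probability $1/2$. Fix an optimal matching of $A\cup J$. A pair with a member in $A$ survives the deletion with probability at least $1/2$. A pair of newcomers survives with probability at least $1/4$, but it counts twice, once in $W(A\cup J')$ and once in $W(J')$. Hence the payoff is at least
\[
\tfrac12\,\E\big[W(A\cup J')+W(J')\big]\ge\tfrac14\,\E W(A\cup J).
\]
Early clearing separates pairs of newcomers more often than other pairs, and the later clearings make up for the difference.

\section{General Environments}

With hidden states, deleting rounds at random is of no use, because the remaining rounds no longer follow the law of the chain. The impossibility result is also harder, because rules cannot be reduced to functions of a best-so-far offer. We treat the two sides in turn.

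\subsection{The Guarantee of Random Clearing}

\begin{proposition}\label{P:lower}
Consider an environment in $\mathcal F_{n,k}$. From every pool $A$ and state $s$, the random clearing rule with probability $q$ obtains at least $a\,\Gamma^{k-1}\,\Phi(A,s)$, where
\[
\Gamma=\frac{\det(I-\delta P)}{\det\big((1+\lambda)I-\delta P\big)}\ge(1-a)^n.
\]
\end{proposition}

The proof is in Appendix \ref{s:lower}. The idea is to delete whole excursions in place of rounds. Between two visits to a given state, the chain makes a loop, and removing this loop leaves a valid path. Deleting each excursion with a suitable probability has exactly the same effect as clearing the market at random in that state. We do this for one state after another. Each state costs a factor of at worst $(1-a)^{k-1}$. As before, the later clearings reduce the exponent from $k$ to $k-1$.

\begin{remark}
Only persistent market conditions matter to a patient planner. The number $\Gamma$ is the product of $(1-\delta\xi)/(1+\lambda-\delta\xi)$ over the eigenvalues $\xi$ of $P$. Fix $a$, and fix a matrix $P$ with a single recurrent class. As $\delta\to1$, we have $\lambda\to0$. The eigenvalue $1$ contributes the factor $1-a$, and all other factors tend to $1$. So the guarantee tends to its i.i.d.\ value $a(1-a)^{k-1}$, however many states $P$ has.
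\end{remark}

\subsection{A Constraint on All Decision Rules}

\begin{proposition}\label{P:upper}
For each decision rule $p$, each $n$ and $k$, and each $\eps>0$, there is a sequence $1=m_0\ge m_1\ge\dots\ge0$ such that
\begin{equation}\label{e:delay}
m_{i+d}-m_{i+d+1}\ge\big(R_p(n,k)-\eps\big)\,m_i\quad\text{for all }i\ge0.
\end{equation}
If $k=2$, then the same sequence can be used for any finite set of values of $n$.
\end{proposition}

The proof is in Appendix \ref{s:upper}. We run the rule on a sequence of ever better deals, all of which need the same agent. The number $m_i$ is the probability that this agent is still in the pool at the $i$-th arrival. At that point there is a consistent environment that reproduces the next $d$ arrivals, and in which almost all the value comes from the deal completed by the last of them. So the rule must be likely to wait for these $d$ arrivals and then to close a deal. The difficulty for the rule is that it faces the same demand again at each arrival in between.

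The next lemma shows when all these demands can be met.

\begin{lemma}\label{L:delay}
Let $r>0$ and $1=m_0\ge m_1\ge\dots\ge0$. Suppose that $m_{i+d}-m_{i+d+1}\ge rm_i$ for all $i$. Then every $m_i$ is positive, and $r\le x^d(1-x)$, where $x=\limsup_i m_{i+1}/m_i$.
\end{lemma}

\begin{proof}
Positivity follows from $m_{i+d}\ge rm_i$ and monotonicity. Let $x_i=m_{i+1}/m_i$. The assumption says that $r\le x_i\cdots x_{i+d-1}(1-x_{i+d})$. Let $i\to\infty$ along a subsequence on which $x_{i+d}\to x$. The upper limit of each of the other $d$ factors is at most $x$.
\end{proof}

\subsection{Dynamically Robust Performance}
We can now state the main result. Let
\[
\rho(d)=\max_{a\in[0,1]}a(1-a)^d=\frac{d^d}{(d+1)^{d+1}}.
\]

\begin{theorem}\label{T:main}
Let $n\ge1$, $k\ge2$, and $d=n(k-1)$. The random clearing rule with
\[
q^*=\frac{1-\delta}{d+1-\delta}
\]

(a) has a performance ratio of at least $\rho(d)$;

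(b) is dynamically robust, so $R^*(n,k)=\rho(d)$.
\end{theorem}

\begin{proof}
For $q=q^*$ we have $\lambda=(1-\delta)/d$ and $a=1/(d+1)$. By Propositions \ref{P:bound} and \ref{P:lower}, the performance ratio is at least $a(1-a)^{n(k-1)}=\rho(d)$. By Proposition \ref{P:upper} and Lemma \ref{L:delay}, every rule $p$ satisfies $R_p(n,k)-\eps\le\rho(d)$ for every $\eps>0$.
\end{proof}

Table \ref{t:1} lists some values. For example, a searcher who does not know whether the market is in a boom or a slump can guarantee $4/27$. So can a planner who arranges three-way exchanges among i.i.d.\ arrivals.

\begin{table}[!htb]
\[
\begin{array}{r|cccccc}
d & 1 & 2 & 3 & 4 & 6 & 10\\
\hline
\rho(d) & 0.250 & 0.148 & 0.105 & 0.082 & 0.057 & 0.035
\end{array}
\]
\caption{\small The dynamically robust performance ratio.}\label{t:1}
\end{table}

\begin{remark}\label{R:tight}
The proof of part (b) uses only degenerate priors, and only histories in which the rule itself has been followed. For $k=2$ it uses only search environments, in which an agent's type reveals the value of his offer. So $n^n/(n+1)^{n+1}$ is also the exact ratio for sequential search with $n$ hidden states. For $k\ge3$, the proof relies on the planner not knowing the surplus of a deal until all its members have arrived. Even with a known surplus function, the ratio cannot exceed $1/(d+1)$ in the worst case, as Appendix \ref{s:commit} shows.
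\end{remark}

Theorem \ref{T:main} raises two questions.

First, what if the planner does not know $n$? One might hope that she could infer from the data how complex the market is, and so do well for all $n$ at once. For $k=2$ we can describe everything that is achievable.

\begin{theorem}\label{T:front}
For each decision rule $p$ there is $a\in(0,1)$ such that
\[
R_p(n,2)\le a(1-a)^n\quad\text{for all }n\ge1.
\]
The random clearing rule with this value of $a$ has a performance ratio of at least $a(1-a)^n$ for all $n\ge1$.
\end{theorem}

The proof is in Appendix \ref{s:front}. So the only choice that matters is how often to clear. The theorem also implies that $a\ge R_p(1,2)$. A rule that guarantees $r>0$ against i.i.d.\ arrivals therefore guarantees at most $(1-r)^n$ against $n$ states, whereas a rule designed for $n$ states guarantees more than $1/(e(n+1))$.

Second, how much is lost by insisting on a guarantee after every history? Let $R^0(n,k)$ be the supremum of the ratios that can be guaranteed when \eqref{e:ratio} is required only in round $0$.

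\begin{theorem}\label{T:commit}
The value of commitment satisfies

(a) $R^*(n,k)\le R^0(n,k)\le\frac1{d+1}<e\,R^*(n,k)$ for all $n$ and $k$;

(b) $R^0(n,k)/R^*(n,k)\to e$ as $k\to\infty$, for each $n$ and $\delta$.
\end{theorem}

The proof is in Appendix \ref{s:commit}. So the decline of the guarantee at the rate $1/d$ is due to ignorance of the environment. Dynamic consistency costs only a bounded factor on top of it.

\section{Conclusion}

Dynamic matching is a much harder problem than search for a Bayesian decision maker. Under dynamic robustness, the two problems have the same solution. The market should be cleared at random times, and the best frequency depends only on the discount factor and on the product $n(k-1)$.

Our guarantee rests on two assumptions: arrivals do not respond to the planner's decisions, and agents stay until they are matched. It would be valuable to find the dynamically robust ratio when agents abandon the pool, or when they choose the time at which they enter it.

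\appendix

\section{The Guarantee of Random Clearing}\label{s:lower}

Fix an environment in $\mathcal F_{n,k}$ and $q\in(0,1)$, and recall \eqref{e:not}. All payoffs in this appendix are nonnegative, and the inequalities remain valid if some of them are infinite.

\subsection{Walks}
Let $D\subset S$. A {\it $D$-walk} from $s$ starts in state $s$. Whenever it is in a state $y$, it continues with probability $\beta$ if $y\in D$, and with probability $\delta$ if $y\notin D$. Otherwise it ends. When it continues, the next state and a group of agents are drawn as in the environment. Let $\Phi_D(A,s)$ be the expected value of $W$ at the union of $A$ and all the groups drawn by the walk. Thus
\[
\Phi_\varnothing(A,s)=\Phi(A,s),\qquad \Phi_S(A,s)=(1-\beta)\sum_{t=0}^\infty\beta^t\,\E_sW(A\cup B_1\cup\dots\cup B_t).
\]
Let $I_D$ be the diagonal matrix with ones on $D$ and zeros elsewhere. The $D$-walk has the substochastic transition matrix $P_D=(I+\lambda I_D)^{-1}\delta P$. Define
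\[
G_D=(I+\lambda I_D-\delta P)^{-1}=(I-P_D)^{-1}(I+\lambda I_D)^{-1},\qquad G=G_\varnothing=\sum_{t=0}^\infty\delta^tP^t.
\]
For $z\notin D$, the second expression shows that $G_D(s,z)$ is the expected number of visits to $z$ by the $D$-walk from $s$. Since $G_D^{-1}-G^{-1}=\lambda I_D$, we have
\begin{equation}\label{e:res}
G(s,z)=G_D(s,z)+\lambda\sum_{y\in D}G(s,y)G_D(y,z).
\end{equation}

\begin{lemma}\label{L:thin}
Let $z\notin D$, $D'=D\cup\{z\}$, and $\gamma=1/(1+\lambda G_D(z,z))$. Then $\gamma\ge1-a$ and, for all $A$ and $s$,
\begin{align}
\Phi_{D'}(A,s)&\ge\gamma^{k}\,\Phi_D(A,s),\label{e:once}\\
\Phi_{D'}(A,s)+\lambda G_D(s,z)\,\Phi_{D'}(\varnothing,z)&\ge\gamma^{k-1}\,\Phi_D(A,s).\label{e:many}
\end{align}
\end{lemma}

\begin{proof}
Split a walk into pieces. The {\it initial segment} lasts until the first visit to $z$, or until the end if there is no such visit. An {\it excursion} starts each time the walk continues from $z$. It is {\it returning} if the walk comes back to $z$, at which point the excursion is over. It is {\it final} if the walk ends first. Each piece includes the groups drawn with its transitions. The $D$-walk and the $D'$-walk differ only in the probability of continuing from $z$. So they have the same law of the initial segment and the same law of an excursion.

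Let $u$ be the probability that an excursion is returning. Then $G_D(z,z)=1/(1-\delta u)$, and
\[
\gamma=\frac{1-\delta u}{1-\delta u+\lambda}\ge\frac{1-\delta}{1-\delta+\lambda}=1-a.
\]
From $z$, the $D$-walk makes $j$ returning excursions and no final one with probability $(\delta u)^j(1-\delta)$. It makes $j$ returning excursions and a final one with probability $(\delta u)^j\delta(1-u)$. So the number of returning excursions is geometric on $\{0,1,\dots\}$, and it is independent of whether there is a final excursion. Its mean and the probability of a final excursion are, respectively,
\begin{equation}\label{e:two}
\frac{\delta u}{1-\delta u}\qquad\text{and}\qquad\frac{\delta(1-u)}{1-\delta u}.
\end{equation}
Given these data, the excursions are independent, with the conditional law of their kind. The same description applies to the $D'$-walk, with $\beta=\delta/(1+\lambda)$ in place of $\delta$. This substitution multiplies both numbers in \eqref{e:two} by $\gamma$.

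Now take a $D$-walk from $s$, keep its initial segment, and keep each excursion independently with probability $\gamma$. A geometric variable with mean $m$ has the generating function $1/(1+m(1-\zeta))$. Thinning replaces $1-\zeta$ by $\gamma(1-\zeta)$, and so gives a geometric variable with mean $\gamma m$. The probability of a final excursion is also multiplied by $\gamma$, and independence is preserved. Hence the kept pieces form a $D'$-walk from $s$. Moreover, conditional on a visit to $z$, the kept excursions alone form a $D'$-walk from $z$.

Let $H$ consist of $A$ and the agents in the initial segment. Let $J$ be the set of agents in all excursions, and $J'$ the set of agents in the kept excursions. The probability of visiting $z$ is $G_D(s,z)/G_D(z,z)$, and $(1-\gamma)/\gamma=\lambda G_D(z,z)$. Therefore
\begin{equation}\label{e:ident}
\begin{gathered}
\E W(H\cup J)=\Phi_D(A,s),\qquad \E W(H\cup J')=\Phi_{D'}(A,s),\\
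\frac{1-\gamma}{\gamma}\,\E W(J')=\lambda G_D(s,z)\,\Phi_{D'}(\varnothing,z).
\end{gathered}
\end{equation}

Condition on the $D$-walk, and write $\E'$ for the expectation over the thinning. Choose weights $\omega$ as in \eqref{e:comp} for the pool $H\cup J$. Let $\pi(C)$ be the probability that $C\subset H\cup J'$. A set $C$ meets at most $|C\cap J|$ excursions. So for $|C|\le k$ we have $\pi(C)\ge\gamma^k$, and we have $\pi(C)\ge\gamma^{k-1}$ if $C\not\subset J$. By \eqref{e:comp},
\[
\E'W(H\cup J')\ge\sum_C\pi(C)\omega(C)\ge\gamma^kW(H\cup J).
\]
Applying \eqref{e:comp} to $J'$ as well,
\begin{align*}
\E'\Big[W(H\cup J')+\frac{1-\gamma}{\gamma}W(J')\Big]&\ge\sum_{C\not\subset J}\pi(C)\omega(C)+\frac1\gamma\sum_{C\subset J}\pi(C)\omega(C)\\
&\ge\gamma^{k-1}W(H\cup J).
\end{align*}
Taking expectations and using \eqref{e:ident} gives \eqref{e:once} and \eqref{e:many}.
\end{proof}

\subsection{Proof of Proposition \ref{P:lower}}
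Fix $A$ and $s$. For each $D\subset S$, let
\[
\Psi_D=\Phi_D(A,s)+\lambda\sum_{y\in D}G(s,y)\,\Phi_D(\varnothing,y),
\]
so $\Psi_\varnothing=\Phi(A,s)$.

{\it Step 1.} We show that the rule obtains at least $a\Psi_S$. The first clearing is in round $t$ with probability $q(1-q)^t$. It contributes
\[
\sum_{t\ge0}q\beta^t\,\E_sW(A\cup B_1\cup\dots\cup B_t)=a\,\Phi_S(A,s).
\]
For $t\ge0$ and $j\ge1$, rounds $t$ and $t+j$ are consecutive clearings with probability $q^2(1-q)^{j-1}=\lambda q(1-q)^j$. In this event, the pool in round $t+j$ contains $B_{t+1}\cup\dots\cup B_{t+j}$. Clearing dates are independent of arrivals, and $W(\varnothing)=0$. So the later clearings contribute at least
\[
\lambda\sum_{t\ge0}\delta^t\sum_{j\ge1}q\beta^j\,\E_sW(B_{t+1}\cup\dots\cup B_{t+j})=a\lambda\sum_{y\in S}G(s,y)\,\Phi_S(\varnothing,y).
\]
The two contributions add up to $a\Psi_S$.

{\it Step 2.} Let $z$, $D'$, and $\gamma$ be as in Lemma \ref{L:thin}. Apply \eqref{e:many} to $(A,s)$ and to $(\varnothing,y)$ for each $y\in D$. This gives
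\begin{align*}
\gamma^{k-1}\Psi_D\le{}&\Phi_{D'}(A,s)+\lambda\sum_{y\in D}G(s,y)\,\Phi_{D'}(\varnothing,y)\\
&+\lambda\Big(G_D(s,z)+\lambda\sum_{y\in D}G(s,y)G_D(y,z)\Big)\Phi_{D'}(\varnothing,z).
\end{align*}
By \eqref{e:res}, the right-hand side equals $\Psi_{D'}$.

{\it Step 3.} The matrix $G_{D'}^{-1}$ is obtained from $G_D^{-1}$ by adding $\lambda$ to the entry $(z,z)$. By Cramer's rule,
\[
\det G_{D'}^{-1}=\big(1+\lambda G_D(z,z)\big)\det G_D^{-1},\quad\text{so}\quad\gamma=\frac{\det G_D^{-1}}{\det G_{D'}^{-1}}.
\]
Add the states to $D$ one at a time, starting from $D=\varnothing$. The product of the factors $\gamma$ telescopes to $\Gamma$. There are at most $n$ factors, each at least $1-a$, so $\Gamma\ge(1-a)^n$. Step 2 yields $\Psi_S\ge\Gamma^{k-1}\Phi(A,s)$, and Step 1 completes the proof. \qed

\section{The Constraint on All Decision Rules}

\subsection{Proof of Proposition \ref{P:upper}}\label{s:upper}
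Let $r=R_p(n,k)$. Choose $b\in(0,\delta)$ and numbers $0<w_0<w_1<\cdots$ such that
\begin{equation}\label{e:w}
(d+2)b\le\eps\qquad\text{and}\qquad w_{j-1}\le b^{d+1}w_j\ \text{ for all }j\ge1.
\end{equation}
Define $\sigma\in(0,1)$ by
\begin{equation}\label{e:b}
b=\frac{\delta\sigma}{1-\delta+\delta\sigma},\quad\text{or equivalently,}\quad\frac{b}{1-b}=\frac{\delta\sigma}{1-\delta}.
\end{equation}
If an agent arrives with probability $\sigma$ in each round, independently across rounds, then the expected discount factor at the $j$-th arrival is $b^j$.

{\it Step 1. A test process.} The initial pool consists of agent $0$, who has type $0$. Agents $1,2,\dots$ arrive in this order. In each round $t\ge 1$, independently, the next agent arrives with probability $1-\delta$, and otherwise no one does.

Agent $j\ge1$ has a {\it class} $c(j)$. If $k=2$, let $c(j)=j$. If $k\ge3$, let $c(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$. His type $\theta_j$ is drawn independently and uniformly from the interval $(c(j),c(j)+1)$, so it reveals his class. The surpluses are as follows. The deal $\{0\}$ is worth $w_0$. If $C$ is a set of $k-1$ agents of one class, then the deal $\{0\}\cup C$ is worth $w_{\min C}$. All other deals are worthless.

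This process is not required to be an environment. We use it only to generate histories. Let $Q$ be the distribution of play when $p$ is run on it. Let $T_i$ be the round in which agent $i$ arrives, with $T_0=0$. Let $\tau$ be the round in which agent $0$ leaves, with $\tau=\infty$ if she never does. Define
\[
m_i=Q(\tau\ge T_i).
\]
Then $1=m_0\ge m_1\ge\cdots$. Fix $i\ge 0$ and a history $h$ of the test process in round $T_i$ in which agent $0$ is still in the pool. We may assume that $\theta_1,\dots,\theta_i$ are distinct, as this holds almost surely. We will show that
\begin{equation}\label{e:goal}
\pi:=Q\big(T_{i+d}\le\tau<T_{i+d+1}\mid h\big)\ge r-\eps.
\end{equation}
Integrating \eqref{e:goal} over these histories gives \eqref{e:delay}.

{\it Step 2. An environment that is consistent with $h$.} Assign a {\it level} to types as follows. For $1\le j\le i$, the type $\theta_j$ has level $j$. For $1\le s\le n$, every other type of class $c(i+s)$ has level $i+s$. This is well defined, since the classes $c(i+1),\dots,c(i+n)$ are distinct. Let an agent of type $0$ be worth $w_0$ on her own. Together with $k-1$ agents of one class, whose types have levels, let her be worth $w_\ell$, where $\ell$ is the lowest of these levels. Let all other deals be worthless.

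For $0\le\eta<1-\sigma$, the environment $F_\eta$ has this surplus function, the initial pool $\{0\}$, the states $1,\dots,n$, and the initial state $1$. In state $s$, one of three things happens.
\begin{itemize}
\item With probability $\sigma$, one agent arrives, with a type drawn uniformly from class $c(i+s)$. The state moves to $s+1$, or to $1$ if $s=n$.
\item With probability $\eta$, one agent arrives, with a type drawn uniformly from $\{\theta_1,\dots,\theta_i\}$. The state does not change.
\item Otherwise no one arrives, and the state does not change.
\end{itemize}
If $i=0$, the second possibility is omitted. Deals with more than $k$ members are worthless, so $F_\eta\in\mathcal F_{n,k}$.

For $\eta>0$, the environment $F_\eta$ is consistent with $h$. An arrival of the first kind has a type in $\{\theta_1,\dots,\theta_i\}$ with probability zero. So, conditional on $h$, the state is $1$. By \eqref{e:ratio}, from $h$ and state $1$ the rule $p$ obtains at least $r$ times the payoff of any other rule.

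This comparison extends to $\eta=0$. Indeed, the continuations of $F_\eta$ and $F_0$ from state $1$ can be coupled so that they differ within $t$ rounds with probability at most $\eta t$. The surplus in any round is at most $w_{i+n}$. So the payoffs of any given rule in the two environments differ by at most $\eta\,w_{i+n}\sum_tt\delta^t$. From now on we consider $F_0$, continued from $h$ and state $1$. We number the new agents $i+1,i+2,\dots$ and count rounds from $h$.

{\it Step 3. The next $d$ arrivals look the same as in the test process.} In both processes, the types of agents $i+1,\dots,i+d$ are independent and uniform on the classes $c(i+1),\dots,c(i+d)$, and they are independent of the arrival rounds. It remains to compare the surpluses.

Let $C\subset\{1,\dots,i+d\}$ consist of $k-1$ agents of one class. Its members are at least $n$ apart, so
\[
\min C\le i+d-(k-2)n=i+n.
\]
In $F_0$, almost surely, each agent $j\le i+n$ has level $j$. Each agent $j$ with $i+n<j\le i+d$ has the same level as agent $j-n$. So levels are weakly increasing within a class, and the lowest level in $C$ is $\min C$. Hence $\{0\}\cup C$ is worth $w_{\min C}$, as in the test process.

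It follows that, given the arrival rounds, the play of $p$ has the same distribution in both processes as long as at most $d$ new agents have arrived.

{\it Step 4. Payoffs.} In $F_0$, a deal worth $w_{i+n}$ requires $k-1$ agents of level $i+n$. The first such agents are $i+n,i+2n,\dots,i+(k-1)n$. So this deal becomes feasible at the $d$-th new arrival. The rule that waits for it obtains $w_{i+n}b^d$. Before then, no deal is worth more than $w_{i+n-1}$.

The rule $p$ earns a surplus only when agent $0$ leaves. The event that she leaves after fewer than $d$ new arrivals contributes at most $w_{i+n-1}$ to its payoff. The event that she leaves after more than $d$ contributes at most $w_{i+n}b^{d+1}$. For the remaining event, fix a pattern of $j$ arrivals in the next $t$ rounds. By \eqref{e:b}, its discounted probability in $F_0$ satisfies
\begin{equation}\label{e:lr}
\delta^t\sigma^j(1-\sigma)^{t-j}\le\Big(\frac b{1-b}\Big)^j(1-\delta)^j\delta^{t-j},
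\end{equation}
where $(1-\delta)^j\delta^{t-j}$ is its probability in the test process. Set $j=d$. Multiply \eqref{e:lr} by the probability that agent $0$ leaves in the last of these $t$ rounds, given the pattern. By Step 3, this probability is the same in both processes. Summing over patterns and over $t$, we find that the remaining event contributes at most $w_{i+n}(b/(1-b))^d\pi$.

By Step 2,
\[
r\,w_{i+n}b^d\le w_{i+n-1}+w_{i+n}b^{d+1}+w_{i+n}\Big(\frac b{1-b}\Big)^d\pi.
\]
Dividing by $w_{i+n}b^d$ and using \eqref{e:w} gives $r\le2b+(1-b)^{-d}\pi$. As $r\le1$,
\[
\pi\ge(1-b)^dr-2b\ge r-(d+2)b\ge r-\eps.
\]
This proves \eqref{e:goal}.

Finally, let $k=2$. The test process then depends on $n$ only through the numbers $w_j$. If \eqref{e:w} holds for the largest $n$ in a finite set, then it holds for the others. So one sequence $(m_i)$ serves them all. \qed

\subsection{Proof of Theorem \ref{T:front}}\label{s:front}
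For each $N$, take the sequence from Proposition \ref{P:upper} for $\eps=1/N$ and $n=1,\dots,N$. Let $x_N=\limsup_im_{i+1}/m_i$ if all its terms are positive, and let $x_N=0$ otherwise. Then
\[
R_p(n,2)-1/N\le x_N^n(1-x_N)\quad\text{for all }n\le N.
\]
This follows from Lemma \ref{L:delay} when the left-hand side is positive, and it is trivial otherwise. Let $1-a$ be a limit point of $(x_N)$. Then $R_p(n,2)\le a(1-a)^n$ for all $n$. If $a\in\{0,1\}$, then all these ratios are zero, and any $a\in(0,1)$ will do. The second claim follows from Propositions \ref{P:bound} and \ref{P:lower}. \qed

\section{Variations and Extensions}

\subsection{Commitment: Proof of Theorem \ref{T:commit}}\label{s:commit}

{\it Part (a).} The first inequality holds by definition. The last one follows from Theorem \ref{T:main} and $(1+1/d)^d<e$. It remains to prove that $R^0(n,k)\le1/(d+1)$.

Fix a rule $p$ and $\eps\in(0,\delta)$. Let $y_0=1$ and $y_l=\eps^{-2(d-l+1)}y_{l-1}$ for $l=1,\dots,d$. The initial pool consists of one agent, of type $0$. On her own she is worth $y_0$. Together with $m$ agents of type $s$ she is worth $y_{(m-1)n+s}$, for $1\le m\le k-1$ and $1\le s\le n$. All other deals are worthless. The state starts at $1$. In state $s$, with probability $\sigma$ an agent of type $s$ arrives and the state moves one step around the cycle $1,\dots,n$. Otherwise nothing happens. The best deal that can be formed after $l$ arrivals is worth $y_{\min\{l,d\}}$. Only $\sigma$ will vary.

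For $\sigma=1-\delta$, let $\pi_j$ be the probability that the initial agent leaves after exactly $j$ arrivals. Choose $j\in\{0,\dots,d\}$ with $\pi_j\le1/(d+1)$. Now let $b=\eps^{2(d-j)+1}$, and let $\sigma$ be given by \eqref{e:b}. For $1\le l\le d$,
\[
\frac{y_lb^l}{y_{l-1}b^{l-1}}=\eps^{2(l-j)-1}.
\]
This is at least $1/\eps$ if $l\le j$, and at most $\eps$ if $l>j$. So $y_lb^l\le\eps y_jb^j$ for all $l\ne j$. As $b\le\eps$, we also have $y_db^{d+1}\le\eps y_jb^j$.

Waiting for the $j$-th arrival yields $y_jb^j$. Split the payoff of $p$ according to the number of arrivals by the time the initial agent leaves, and apply \eqref{e:lr} to the case of exactly $j$ arrivals. The payoff is at most
\[
\sum_{l\ne j}y_lb^l+y_db^{d+1}+y_j\Big(\frac b{1-b}\Big)^j\pi_j\le y_jb^j\Big((d+1)\eps+\frac{(1-\eps)^{-d}}{d+1}\Big).
\]
Letting $\eps\to0$ proves the claim.

{\it Part (b).} Let $K=nk$, and fix an environment in $\mathcal F_{n,k}$. Write
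\[
W_t=\E W(A_0\cup B_1\cup\dots\cup B_t)\qquad\text{and}\qquad f(x)=\sum_{t\ge0}x^tW_t.
\]
By Proposition \ref{P:bound}, the optimal payoff in round $0$ is at most $(1-\delta)f(\delta)$.

Applying \eqref{e:once} to each state in turn gives $\Phi_S\ge(1-a)^K\Phi_\varnothing$. This holds for any discount factor and any $\lambda>0$. Use it with a discount factor $x\in(\delta,1)$ and with $\lambda=x/\delta-1$. Then $\beta$ becomes $\delta$, and $1-a$ becomes $\delta(1-x)/(x(1-\delta))$. We obtain
\[
f(x)\le\Big(\frac x\delta\Big)^K\Big(\frac{1-\delta}{1-x}\Big)^{K+1}f(\delta).
\]
Fix $\eps>0$, and let $L=\lceil(1+\eps)(K+1)/(1-\delta)\rceil$. Then $L-K\ge(K+1)(\delta+\eps)/(1-\delta)$, so
\[
\sum_{t\ge L}\delta^tW_t\le\Big(\frac\delta x\Big)^Lf(x)\le g(x)^{K+1}f(\delta),\quad\text{where } g(x)=\Big(\frac\delta x\Big)^{\frac{\delta+\eps}{1-\delta}}\,\frac{1-\delta}{1-x}.
\]
We have $g(\delta)=1$ and $g'(\delta)=-\eps/(\delta(1-\delta))<0$. So there is $x\in(\delta,1)$, depending only on $\delta$ and $\eps$, with $g(x)<1$.

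Consider the rule that clears the market once, in a round drawn uniformly from $\{0,\dots,L-1\}$. Its payoff is
\[
\frac1L\sum_{t<L}\delta^tW_t\ge\frac{1-g(x)^{K+1}}{L}\,f(\delta).
\]
Averaging over any prior shows that $R^0(n,k)\ge(1-g(x)^{K+1})/((1-\delta)L)$. As $k\to\infty$, we have $K/d\to1$, and hence $\liminf d\,R^0(n,k)\ge1/(1+\eps)$. Since $\eps$ is arbitrary, part (a) gives $d\,R^0(n,k)\to1$. The claim follows, because $d\,\rho(d)\to1/e$. \qed

\subsection{Bounded Surplus}
A known upper bound on the surplus does not change Theorem \ref{T:main}, as long as deals can have arbitrarily small positive values. Suppose that every deal is worth at most $1$. For each $N$, end the arrivals in the test process after agent $N+d+1$, and rescale the numbers $w_j$ so that $w_{N+d+1}\le1$. The proof of Proposition \ref{P:upper} then yields a sequence that satisfies \eqref{e:delay} for all $i\le N$. A pointwise limit of these sequences, along a subsequence of values of $N$, satisfies \eqref{e:delay} for all $i$. Lemma \ref{L:delay} applies as before.

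\subsection{Private Information}\label{s:private}
After the first clearing, the proof of Proposition \ref{P:lower} counts only the agents who arrived since the previous clearing. So Theorem \ref{T:main} continues to hold if each clearing dismisses everyone who is left unmatched.

Suppose that arrivals are observed, that utility is quasilinear, and that the surplus of a deal is the sum of its members' private values. With dismissal, each agent takes part in exactly one static allocation problem. Neither its date nor its participants depend on anyone's report. The planner can therefore run a Vickrey--Clarke--Groves mechanism at each clearing, which makes truthful reporting a dominant strategy. The dynamically robust ratio is thus attained with private values too, although the transfers need not balance.

\end{document}
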